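\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.35cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\EP}{Erd\H{o}s--P\'osa}
\let\le\leqslant
\let\ge\geqslant

\title{The coarse Erd\H{o}s--P\'osa theorem beyond cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Albrechtsen, Bonamy, Bourneuf and Davies proved the coarse \EP\ theorem for fat cycles. We extend it, with bounds of the same order, from $K_3$ to $K_4$ and to every apex-forest. For each such graph $H$, if $G$ has no $q$-fat model of $k\cdot H$, then $\Oh(k\log k)$ balls of radius $\Oh(q)$ hit all $q$-fat models of $H$. For forests, $\Oh(k)$ balls suffice. This proves their conjectures that $K_{2,3}$ and all forests have the coarse \EP\ property.

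We also prove the conjecture of Albrechtsen and Davies that far apart minor models of any planar graph have the \EP\ property, with the optimal $\Oh(k\log k)$ bound.

Behind these results is a theorem about arbitrary families of connected sets: the only obstruction to the coarse \EP\ property is a collection of far apart brambles.
\end{abstract}

\section{The Road Goes Ever On}\label{sec:intro}

Erd\H{o}s and P\'osa \cite{EP} showed that in a graph without $k$ disjoint cycles, $\Oh(k\log k)$ vertices meet all cycles. Robertson and Seymour \cite{RS} used their grid theorem to replace cycles by the minor models of any planar graph $H$. The optimal size of the hitting set is again $\Theta(k\log k)$ if $H$ has a cycle \cite{CHJR}, and it is $\Theta(k)$ if $H$ is a forest \cite{FJW}.

Coarse graph theory \cite{GP} asks what survives when disjoint sets become far apart sets, vertices become balls, and minors become \emph{fat minors} (defined in Section~\ref{sec:prelim}). Albrechtsen, Bonamy, Bourneuf and Davies \cite{ABBD} recently showed that the \EP\ theorem survives: if there is no $q$-fat model of $k\cdot K_3$, then $\Oh(k\log k)$ balls of radius $\Oh(q)$ hit all $q$-fat models of $K_3$. The grid theorem does not survive, and neither does the extension to fat models of all planar graphs \cite{AD}. The authors of \cite{ABBD} therefore asked which graphs can take the place of $K_3$, and conjectured that $K_{2,3}$ and all forests can.

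Our first result proves both conjectures. An \emph{apex-forest} is a graph that can be made a forest by deleting at most one vertex. Examples are forests, cycles, fans and the graphs $K_{2,n}$. Throughout, $H$ is finite and $G$ may be infinite.

\begin{theorem}\label{thm:fat}
Let $H$ be a graph each of whose components is an apex-forest or $K_4$. There is a constant $\gamma$ such that the following holds. Let $q,k\in\N$ and let $G$ be a graph with no $q$-fat model of $k\cdot H$. Then there is a set $X\subseteq V(G)$ of size at most $\gamma k\log(2k)$ such that $B_G(X,\gamma q)$ meets every $q$-fat model of $H$.

Furthermore, if $H$ is a forest, then we can take $|X|\le\gamma k$.
\end{theorem}

For forests, a version in which the radius also depends on $k$ follows from the coarse path-width theorem \cite{NSS}, as noted in \cite{ABBD}. The graphs with no fat $K_4$ or $K_{2,n}$ at all were described in \cite{AJKW,ADG}.

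\medskip
One can also pack ordinary minor models far apart. Dujmovi\'c, Joret, Micek and Morin \cite{DJMM} proved an \EP\ theorem of this kind for cycles, and Chudnovsky et al.\ \cite{CDJ} did so for long cycles. Albrechtsen and Davies \cite[Conjecture~7.6]{AD} conjectured it for all planar graphs. Chudnovsky, Reinald and Thomass\'e \cite{CRT} settled the case of distance $2$, with balls of radius only $1$. We prove the conjecture for all distances.

\begin{theorem}\label{thm:planar}
For every planar graph $H$ there is a constant $\gamma$ such that the following holds. Let $q,k\in\N$ and let $G$ be a graph without $k$ minor models of $H$ that are pairwise at distance at least $q$. Then there is a set $X\subseteq V(G)$ of size at most $\gamma k\log(2k)$ such that $G-B_G(X,\gamma q)$ has no $H$ minor.
\end{theorem}

If $H$ has a cycle, then the order $k\log k$ is optimal in both theorems. To see this, take the classical examples, which have tree-width $\Omega(n)$ and girth $\Omega(\log n)$ on $n$ vertices (see \cite{CHJR}), and subdivide every edge many times.

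\medskip
Both theorems come from a statement that mentions no minors. In this paper, a \emph{bramble} is a finite family of finite connected vertex sets that pairwise intersect. A set $A\subseteq V(G)$ is \emph{$(t,r)$-wide} if some bramble of subsets of $A$ cannot be hit by $t$ balls of radius $r$ in $G$.

\begin{theorem}\label{thm:general}
For every $t\in\N$ there is a constant $\gamma$ with the following property. Let $q,k\in\N$, and let $\F_1,\dots,\F_k$ be families of finite connected vertex sets in a graph $G$. Then one of the following holds:
\begin{itemize}
\item there are finite sets $F_1,\dots,F_k$, pairwise at distance at least $q$, such that each $F_i$ belongs to $\F_i$ or is $(t,q)$-wide; or
\item some $\F_i$ can be hit by $\gamma k\log(2k)$ balls of radius $\gamma q$.
\end{itemize}
\end{theorem}

This does the job that the grid theorem does in \cite{RS}. To apply it, we only have to find one model of $H$ near each wide set. Call $H$ \emph{unavoidable} if there is a $t\in\N$ such that, for every $q\in\N$ and every $(t,tq)$-wide set $A$ in a graph $G$, the set $B_G(A,tq)$ contains a model of $H$ that is $q$-fat in $G$.

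The technical main result of \cite{ABBD}, their Theorem~9.1, applies to every family of cycles that includes the $q$-fat ones. We extend it to families of connected sets and determine exactly when it holds.

\begin{theorem}\label{thm:iff}
For a connected graph $H$, the following are equivalent.
\begin{enumerate}[label=\rm(\roman*)]
\item $H$ is unavoidable.
\item There are $f\colon\N\to\N$ and $\gamma\in\N$ such that, for all $q,k\in\N$, every family of finite connected sets in a graph that includes all finite $q$-fat models of $H$ either has $k$ members pairwise at distance at least $q$, or can be hit by $f(k)$ balls of radius $\gamma q$.
\end{enumerate}
Furthermore, in this case we can take $f\in\Oh(k\log k)$.
\end{theorem}

Our proofs do not use the results of \cite{ABBD,CDJ,DJMM}. We make no attempt to optimise the dependence of the constants on $H$ or $t$, and they are very large.

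\paragraph{How this paper is organised.}
Section~\ref{sec:prelim} collects definitions and basic facts, and Section~\ref{sec:sketch} outlines the argument. Sections~\ref{sec:web} to~\ref{sec:orchard} prepare the proofs of Theorems~\ref{thm:planar} to~\ref{thm:iff}, which are in Section~\ref{sec:harvest}. Theorem~\ref{thm:fat} is proved in Section~\ref{sec:trees}. Open problems are in Section~\ref{sec:discuss}.

\section{Preliminaries}\label{sec:prelim}

We write $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. Logarithms are binary.

\subsection{Distances and fat minors}

We identify paths and models with their vertex sets. A vertex set is \emph{connected} if it is nonempty and induces a connected subgraph. We write $d(A,A')$ for the distance in $G$ between two sets, which is infinite if one of them is empty. The sets are \emph{$s$-close} if $d(A,A')\le s$. Let $B(A,s)=B_G(A,s)$ be the set of vertices that are $s$-close to $A$. An \emph{$s$-ball} is a set $B(v,s)$ with $v\in V(G)$. A family is \emph{hit} by some balls if each member meets one of them.

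A \emph{$q$-fat model} of $H$ consists of a connected \emph{branch set} for each vertex of $H$ and, for each edge of $H$, a \emph{branch path} between the branch sets of its ends. Any two of these objects must be at distance at least $q$, except for a branch path and the branch set of one of its ends. Every model contains a finite one.

The following compactness argument, similar to one in \cite[Appendix~A]{ABBD}, takes care of infinite families.

\begin{lemma}\label{lem:compact}
Let $\X$ be a family of nonempty finite sets. If every finite subfamily can be hit by $n$ $s$-balls, then $\X$ can be hit by $n$ $2s$-balls.
\end{lemma}

\begin{proof}
We seek a pair $(v_X,i_X)\in X\times[n]$ for each $X\in\X$ such that $d(v_X,v_Y)\le 2s$ whenever $i_X=i_Y$. Such a choice exists for every finite subfamily, and hence for $\X$ by Tychonoff's theorem. Take one centre $v_X$ for each index that is used.
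\end{proof}

\subsection{Wide and narrow sets}

Until the end of Section~\ref{sec:orchard} we fix $t,r\in\N$ and set $p:=4t+1$. \emph{Wide} means $(t,r)$-wide, and \emph{narrow} means not wide. All constants may depend on $t$ and $r$. Subsets of narrow sets are narrow, and every wide set has a finite wide subset.

\begin{lemma}\label{lem:helly}
Let $n,s\in\N$, and let $\X$ be a family of finite connected sets such that $B(\bigcup\X,s)$ is narrow. Then either $\X$ has $n$ members that are pairwise more than $s$ apart, or it can be hit by $4tn$ balls of radius $2(r+s)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:compact} it suffices to treat finite $\X$, with radius $r+s$. Add to each member a shortest path to every member that is $s$-close to it. It now suffices to show that a finite family $\X$ of connected sets with narrow union $A$, whose largest disjoint subfamily has size $\nu\ge1$, can be hit by $2t(2\nu-1)$ $r$-balls.

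We use induction on $\nu$, and may assume that $2t$ $r$-balls do not suffice. Suppose that for some union $S$ of $t$ $r$-balls, at least two components of $G[A\setminus S]$ contain a member of $\X$. Induction in each such component then gives at most $t+2t(2\nu-2)$ balls in total.

Otherwise, for each such $S$ exactly one component $K_S$ contains a member. Any two of these components $K_S,K_{S'}$ share a member that avoids $S\cup S'$. So they form a bramble that no $t$ $r$-balls hit, although $A$ is narrow.
\end{proof}

All the wide sets that we construct have the following form.

\begin{lemma}\label{lem:fan}
Let $C_0,\dots,C_t$ be finite connected sets that are pairwise more than $2r$ apart, and let $z_1,\dots,z_p$ be vertices. For all $i,j$, let $P_{ij}$ be a finite connected set that meets $C_i$ and contains $z_j$. Suppose that, for each $i$, no $r$-ball meets three of $P_{i1},\dots,P_{ip}$. Then the union of all the $C_i$ and $P_{ij}$ is wide.
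\end{lemma}

\begin{proof}
The sets $C_i\cup\bigcup_{j\in J}P_{ij}$ with $|J|=2t+1$ form a bramble, because any two share some $z_j$. Any $t$ $r$-balls miss some $C_i$, and they meet at most $2t$ of the sets $P_{i1},\dots,P_{ip}$. So they miss a member of this bramble.
\end{proof}

\section{Proof sketch and overview}\label{sec:sketch}

Suppose that $G$ has no $k$ far apart wide sets. The main step is the following statement about a family $\F$ of connected sets.
\begin{quote}\itshape
Near $\bigcup\F$ there is a set $F$, which is wide or belongs to $\F$, such that $\Oh(\log k)$ balls hit all members of $\F$ close to $F$.
\end{quote}
Here `near' refers to a slightly smaller distance than `close'. So if we discard the members close to $F$ and repeat, then all later sets are far from $F$. In particular, the radius of the balls does not grow with $k$.

To prove the statement, we follow the plan that Cames van Batenburg, Huynh, Joret and Raymond \cite{CHJR} devised for disjoint planar minors. We pack as many \emph{orchards} as possible, where an orchard has a few far apart rows crossed by many far apart columns. If many orchards can be linked to many others, then we find a small wide set. Otherwise, some orchard is linked to one of its neighbours by many far apart paths, and this gives it a new row. We would then like to cut it into three smaller orchards, which would contradict the maximality of the packing.

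Distances cause three difficulties, which we treat in turn.

[Section~\ref{sec:web}]: Links between different pairs of orchards may run close to one another. We show that a dense system of links still contains a small wide set.

[Section~\ref{sec:prune}]: The pieces of a row need not be far apart, since a row may return to the same place many times. We show that this only causes trouble when many columns can be led to a common ball. We then drop the rows and keep this ball as a permanent \emph{hub}. Many hubs, like many rows, give a wide set.

[Section~\ref{sec:orchard}]: The number of vertices of a set says little about how many balls are needed to hit the members close to it. We introduce a \emph{cost} that takes its place, and carry out the plan.

Section~\ref{sec:trees} is independent of all this. There we grow a fat tree one branch set at a time, keeping every branch set well connected to $\F$.

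\section{The web lemma (aka Finding a small bramble)}\label{sec:web}

In this section we prove a coarse version of the theorem of Fiorini, Joret, Theis and Wood \cite{FJTW} that dense graphs have clique minors of logarithmic size.

\begin{definition}[Web]
A \emph{$(\lambda,\mu,\Delta)$-web} consists of a finite family $\cS$ of finite connected sets that are pairwise more than $4r$ apart, a finite set $Z$ of vertices, and a set of \emph{tips} in $\bigcup\cS$. The elements of $\cS$ and $Z$ are its \emph{nodes}. The \emph{source} of a tip is the member of $\cS$ containing it. Each tip also has a \emph{target}, which is another node, $\lambda$-close to the tip. Each source has at most $\Delta$ tips; they have distinct targets and are pairwise more than $\mu$ apart.
\end{definition}

\begin{lemma}[Web lemma]\label{lem:web}
There is a constant $\varphi_0$ such that for all $\lambda,\Delta\in\N$ and all sufficiently large $\mu$ the following holds for every $k\in\N$. Let $G$ be a graph without $k$ wide sets that are pairwise more than $2r$ apart. If $G$ has a $(\lambda,\mu,\Delta)$-web with $N\ge1$ nodes and at least $\varphi_0N$ tips, then $B(A,\mu)$ is wide for some union $A$ of at most $\mu\log(2k)$ members of $\cS$.
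\end{lemma}

For a vertex set $M$, let $M^{(s)}$ be the graph on $M$ in which distinct $s$-close vertices are adjacent. Its components are the \emph{$s$-components} of $M$. We use the standard ball-growing argument.

\begin{observation}\label{obs:grow}
Every graph on $n\ge1$ vertices has an induced subgraph on at least $n/2$ vertices whose components have radius at most $\log n$.
\end{observation}

\begin{proof}
Pick a vertex $v$ and the least $j$ with $|B(v,j+1)|\le2|B(v,j)|$. Then $j\le\log n$. Keep $B(v,j)$, and continue in the graph obtained by deleting $B(v,j+1)$.
\end{proof}

The first auxiliary lemma groups the tips into bounded clusters. It uses the iterated layering of Klein, Plotkin and Rao \cite{KPR}, with a smaller scale in each round. See \cite{HIMW} for related partition theorems for graphs excluding a fat minor.

\begin{lemma}\label{lem:cluster}
For every $s\in\N$ there is a $\rho$ such that for every finite vertex set $M$ with $|M|\ge2$, either $B(M,\rho)$ contains a wide set of $\Oh_s(\log|M|)$ vertices, or $M$ has a subset of size at least $4^{-p}|M|$ whose $s$-components have diameter at most $\rho$ in $G$.
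\end{lemma}

\begin{proof}
Let $s_i:=s+5r(p-i)$ and $\rho:=(t+1)(5s_1+2r)$. We define $M=M_0\supseteq\dots\supseteq M_p$. In round $i$, apply Observation~\ref{obs:grow} to $M_{i-1}^{(s_i)}$, and layer each resulting component by the distance, in that component, from a centre. Let $M_i$ be the union of the even layers or of the odd layers, whichever is larger. Then $|M_i|\ge|M_{i-1}|/4$, and each $s_i$-component of $M_i$ lies in one layer of one component.

We may assume that some $s$-component of $M_p$ has diameter more than $\rho$. It contains vertices $x_0,\dots,x_t$ that are pairwise more than $4s_1+2r$ apart. In round $i$ they lie in a common layer $L_i$, whose index is at least $2$. Join each $x_j$ to the centre by a shortest path in the component, and replace each edge by a path of $G$ of length at most $s_i$. Put the first two of these short paths into a set $C_j$. Put the others, and the centre, into a set $P_i$.

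After all rounds, $C_j\subseteq B(x_j,2s_1)$ is connected and meets each of the connected sets $P_i$. The set $P_i$ is more than $s_i/2$ from $L_i$. For $i'>i$, the component used in round $i'$ lies in $L_i$, so $P_{i'}\subseteq B(L_i,s_{i'}/2)$. Thus the $P_i$ are pairwise more than $2r$ apart. Lemma~\ref{lem:fan} gives the first outcome.
\end{proof}

The second auxiliary lemma is the web lemma with $\log N$ in place of $\log k$.

\begin{lemma}\label{lem:dense}
Let $\varphi_1:=1600^p(t+3)$. For every $\lambda$ there is a $\rho\ge\lambda$ such that every $(\lambda,\rho,\Delta)$-web with $N\ge1$ nodes and at least $\varphi_1N$ tips yields a wide set consisting of
\begin{itemize}
\item $\Oh_\lambda(\log N)$ members of $\cS$, each the source or target of a tip, and
\item $\Oh_\lambda(\log^2N)$ \emph{extra} vertices, covered by the $\rho$-balls around $\Oh_\lambda(\log N)$ tips.
\end{itemize}
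\end{lemma}

\begin{proof}
Let $s_i:=2\lambda+5r(p-i)$. Let $\rho'$ be given by Lemma~\ref{lem:cluster} for $s_1$, and let $\rho:=\rho'+s_1$. For a nonempty set $M$ of tips, let $V(M)$ be the set of their sources and targets, and call $|M|/|V(M)|$ its \emph{density}. There are at most $N^2$ tips. By Lemma~\ref{lem:cluster} we may assume that there is a set $M_0$ of density at least $400^p(t+3)$ whose $s_1$-components have diameter at most $\rho'$. We construct $M_0\supseteq\dots\supseteq M_p$, dividing the density by at most $400$ in each round.

\medskip\noindent\textbf{Round $i$:}
Let $M_{i-1}$ have density $\delta\ge1200$. By Observation~\ref{obs:grow}, keep at least half of its tips so that their $s_i$-components have radius $\Oh(\log N)$. Call these components \emph{clusters}. Tips with the same source lie in different clusters. Next, while some node is the source or target of fewer than $\delta/2$ remaining tips, delete it with these tips. Some tips survive. Let $J$ be the bipartite graph in which each surviving tip joins its cluster to its source and to its target.

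Fix a breadth-first search tree of a component of $J$, rooted at a node. Let $V_j$ be the set of nodes of depth at most $2j$. Some $j\le\log N$ has $|V_{j+1}|\le2|V_j|$. The tips whose source or target is in $V_j$ then have density at least $\delta/8$. Classify them by the depth of their source. Each node is involved in at most three classes, so some class has density at least $\delta/24$. Let its sources have depth $h$. Tips with a common source have density less than $1$, so $h\ge2$.

From this class, discard each tip whose cluster is the parent of its source, or whose target is the grandparent of its source. We lose at most two tips per source. Colour the vertices of $J$ red or blue independently at random. Keep a tip if the parent and grandparent of its source are red and its own cluster and target are blue. This has probability $1/16$. So for some colouring, the set $M_i$ of kept tips has density at least $(\delta/24-2)/16\ge\delta/400$. Moreover,
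\begin{equation}\label{eq:anc}
\text{no proper ancestor of a source of $M_i$ is a source, target or cluster of a tip in $M_i$.}
\end{equation}
Indeed, such an ancestor has depth less than $h$, and it is red or has depth less than $h-2$.

\medskip\noindent\textbf{The wide set:}
Since $M_p$ has density at least $t+3$, it has distinct sources $C_0,\dots,C_t$. Let $T_i$ be the subtree formed by their proper ancestors in round $i$. It has $\Oh(\log N)$ vertices. We turn it into a connected set $P_i$ that meets every $C_j$. Start with the nodes of $T_i$. For each edge of $T_i$, and for the edge from each $C_j$ to its parent, add a path of length at most $\lambda$ from a tip of the cluster to the node. Finally, connect the tips used in each cluster by $\Oh(\log N)$ paths of length at most $s_i$ between tips of that cluster.

The vertices of these short paths, which include the nodes of $T_i$ in $Z$, are the extra vertices. They are $(s_i/2)$-close to the clusters of $T_i$. By \eqref{eq:anc}, these clusters are more than $s_i$ from $M_i$, which contains all later clusters. So extra vertices of different rounds are more than $2r$ apart. By \eqref{eq:anc} again, different rounds use different members of $\cS$. Hence no $r$-ball meets three of the $P_i$, and Lemma~\ref{lem:fan} applies.
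\end{proof}

To pass from $N$ to $k$, we apply Lemma~\ref{lem:dense} repeatedly. As with the coral reefs of \cite{ABBD}, we tolerate a few conflicts and remove them afterwards by colouring.

\begin{proof}[Proof of Lemma~\ref{lem:web}]
Let $\varphi_0:=\varphi_1+2p$, take $\rho$ from Lemma~\ref{lem:dense}, and let $\mu\ge2\rho+6r$. A wide set given by that lemma uses at most $L=\Oh_\lambda(\log^2N)$ \emph{objects}, by which we mean members of $\cS$ and extra vertices. Call a tip \emph{spoilt} if its source or target is a used member of $\cS$, or if it is $(\rho+2r)$-close to a used extra vertex. As long as at least $\varphi_1N$ tips are unspoilt, apply Lemma~\ref{lem:dense} to them.

Two of the resulting wide sets can only be $2r$-close if an extra vertex of one is $2r$-close to a member of $\cS$ used by the other. Each vertex is $2r$-close to at most one member of $\cS$. So the graph of $2r$-close pairs has an orientation with out-degrees at most $L$, and is $(2L+1)$-colourable. Hence the process stops after fewer than $(2L+1)k$ steps, having used at most $h:=(2L+1)kL$ objects.

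At this point more than $2pN$ tips are spoilt. So at least $pN/\Delta-h$ unused sources have $p$ spoilt tips. For each of them, list $p$ spoilt tips and objects that spoil them. Suppose that $t+1$ sources $C_0,\dots,C_t$ have the same list of objects. Let $P_{ij}$ consist of the $j$th object and a path of length at most $\rho+2r$ from it to the $j$th tip of $C_i$. For fixed $i$, these paths are pairwise more than $2r$ apart, and the objects from $\cS$ are distinct. So Lemma~\ref{lem:fan} gives the conclusion with at most $t+1+p$ members of $\cS$.

Otherwise $pN/\Delta-h\le th^p$. Then $N=\Oh_{\lambda,\Delta}(k^p\log^{4p}N)$, so $\log N=\Oh_{\lambda,\Delta}(\log(2k))$. In this case the first wide set that we found gives the conclusion.
\end{proof}

\section{The pruning lemma}\label{sec:prune}

This section shows that a row can be made to avoid a few given balls, unless it can be replaced by a ball. We call a collection of sets \emph{$n$-spread} if there are $n$ of them and they are pairwise more than $n$ apart.

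\begin{lemma}[Pruning lemma]\label{lem:prune}
For every $n\in\N$ there is a $\pi=\pi(n)\ge n$ such that the following holds. Let $C_1,\dots,C_\pi$ be $\pi$-spread finite connected sets that all meet a finite connected set $A$, and suppose that $B(A\cup\bigcup_iC_i,\pi)$ is narrow. Let $S$ be a union of at most $n$ balls of radius at most $n$. Then $n$ of the $C_i$ can be extended, by adding vertices of $B(A,\pi)$, to $n$-spread finite connected sets that all meet a set $A'$, where $A'$ is
\begin{itemize}
\item a connected subset of $A\setminus S$, or
\item a ball of radius at most $\pi$ with centre in $A$.
\end{itemize}
\end{lemma}

We first note that spread collections can be combined. Let $\kappa(n):=12tn+4(r+n)$.

\begin{lemma}\label{lem:merge}
Let $\kappa=\kappa(n)$, and let $X_i=X_i^1\cup X_i^2\cup X_i^3$, for $i\in[\kappa]$, be finite connected sets such that $B(\bigcup_iX_i,n)$ is narrow. If the (possibly empty) sets $X_1^j,\dots,X_\kappa^j$ are $\kappa$-spread for each $j$, then $n$ of the $X_i$ are $n$-spread.
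\end{lemma}

\begin{proof}
A ball of radius $2(r+n)$ meets at most three of the $X_i$. So $4tn$ such balls do not hit them all, and Lemma~\ref{lem:helly} applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prune}]
Let $\kappa:=\kappa(n)$ and let $\pi$ be sufficiently large. If $A$ avoids $S$, take $A':=A$. Otherwise choose $x_i\in C_i\cap A$, and discard the at most $n$ indices with $x_i\in S$. Let $P_i$ be a path in $A\setminus S$ from $x_i$ to a neighbour of $S$. Keep a $1/n$ fraction of the indices for which these paths end next to the same ball. Any two of them are now $\kappa$-close.

For $i\ne j$, let $f_i(j)$ be the position on $P_i$ of its first vertex that is $(\kappa+1)$-close to $P_j$. In a triple $\{i,j,l\}$ of indices, call $l$ \emph{good} if $f_i(l)\le f_i(j)$ or $f_j(l)\le f_j(i)$. Of any two indices in a triple, at least one is good. In particular, the smallest or the largest is good. By Ramsey's theorem there are an index $l$ and a set $I$ of $2\kappa^2$ other indices such that $l$ is good in $\{i,j,l\}$ for all distinct $i,j\in I$.

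For $i\in I$, let $P_i'$ be the initial part of $P_i$ up to position $f_i(l)$, and let $y_i$ be its last vertex. Keep half of $I$ so that all of the $P_i'$ are single vertices or none is. Then they are pairwise more than $\kappa$ apart. This is clear in the first case. In the second, if $f_i(l)\le f_i(j)$, then all vertices of $P'_i$ before $y_i$ are more than $\kappa+1$ from $P_j$.

If $\kappa$ of the $y_i$ lie in the $(3\kappa+2)$-ball around one of them, let $A'$ be this ball and apply Lemma~\ref{lem:merge} to the corresponding sets $C_i\cup P_i'$. Otherwise, $\kappa$ of the $y_i$ are pairwise more than $3\kappa+2$ apart. Shortest paths $P_i''$ from these to $P_l$ are $\kappa$-spread. Let $A':=P_l$ and apply Lemma~\ref{lem:merge} to the sets $C_i\cup P_i'\cup P_i''$.
\end{proof}

\section{Spiders in the orchard (aka Finding a cheap set)}\label{sec:orchard}

We now combine the two previous sections to prove the statement from Section~\ref{sec:sketch}.

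\begin{lemma}\label{lem:key}
There are constants $D\ge100r$, $R$ and $\gamma$ such that the following holds for every $k\in\N$. Let $G$ be a graph without $k$ wide sets that are pairwise more than $2r$ apart. Let $\F$ be a nonempty finite family of finite connected sets with union $U$. Then there is a finite set $F\subseteq B(U,0.8D)$, which is wide or belongs to $\F$, such that the members of $\F$ that are $0.85D$-close to $F$ can be hit by $\gamma\log(2k)$ $R$-balls.
\end{lemma}

The proof occupies the whole section.

\subsection{Preparation}

\noindent\textbf{Definition of parameters:}
Let $\sigma:=4r+1$ and $\varphi:=8p^2\varphi_0$. We define $b_0>b_1>\dots>b_{p^2}$ backwards. Let $b_{p^2}:=t+2r$. Given $b_{g+1}$, set
\begin{align*}
n_g&:=32\varphi b_{g+1}+12t+4(r+\sigma),&
n_g'&:=(24t+1)(\pi^p(n_g)+1),\\
n_g''&:=\varphi+\varphi p\,\kappa(n_g'),&
b_g&:=4tn_g''+4(r+n_g''),
\end{align*}
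where $\pi^p$ is the $p$th iterate of $\pi$. Let $\lambda:=2b_0+\sigma$, and let $\mu\ge2\lambda$ be large enough for Lemma~\ref{lem:web} with $\Delta=\varphi$. Finally, set
\begin{gather*}
\ell:=8b_0,\qquad \ell':=(\varphi+1)\ell,\qquad w:=\varphi p\ell',\qquad e:=(\ell+1)\mu,\qquad D:=100e,\qquad R:=2D,\\
m:=b_0,\qquad \beta:=2m+2D+2,\qquad \Lambda:=2w\beta,\qquad \gamma:=(p^2+1)\Lambda+\mu\ell'\beta.
\end{gather*}

Let $\tau(X)$ be the least number of $R$-balls that hit all members of $\F$ that are $0.9D$-close to $X$. Suppose for a contradiction that the lemma fails. Since $3e\le0.05D$, we then have:
\begin{enumerate}[label=(A\arabic*),leftmargin=3em]
\item\label{A1} $\tau(F)>\Lambda$ for every $F\in\F$.
\item\label{A2} If $X\subseteq B(U,0.75D)$ and $\tau(X)\le\gamma\log(2k)$, then $B(X,3e)$ is narrow.
\end{enumerate}

\noindent\textbf{Heavy sets and cost:}
Let $\mathcal H_0:=\F$. Obtain $\mathcal H_{i+1}$ from $\mathcal H_i$ by adding every connected set $A\subseteq U$ such that the members of $\mathcal H_i$ that are $D$-close to $A$ cannot be hit by fewer than $m$ $R$-balls. As $U$ is finite, this sequence stabilises. A set is \emph{heavy} if it lies in some $\mathcal H_i$, and the least such $i$ is its \emph{rank}.

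The \emph{cost} of a vertex set is the least number of $R$-balls that hit all heavy sets $D$-close to it. Cost is monotone and subadditive, and a vertex has cost at most $1$. By construction and \ref{A1}, a connected subset of $U$ is heavy if and only if its cost is at least $m$. By adding one vertex at a time, we see that each vertex or edge of a heavy set lies in a heavy subset of cost exactly $m$.

\medskip\noindent\textbf{Beads and strings:}
A \emph{bead} is a finite connected subset of $B(U,0.75D)$ that contains a heavy set and has cost at most $\beta$. A \emph{string} is a finite sequence of beads in which consecutive beads intersect. It goes \emph{from $A$ to $A'$} if its first bead meets $A$ and its last bead meets $A'$. A \emph{jump} is a path of length at most $D$, possibly $0$, with both ends in $U$. Jumps lie in $B(U,D/2)$. The previous paragraph gives the following.
\begin{enumerate}[label=(S),leftmargin=3em]
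\item\label{S} If a jump $J$ ends in a heavy set $A$ and $v\in A$, then $J\cup A$ contains a string whose first bead contains $J$ and whose last bead lies in $A$ and contains $v$.
\end{enumerate}

\noindent\textbf{Centipedes:}
A \emph{segment} is a finite connected set $L$ with $E\subseteq L\subseteq B(E,\ell\mu)$ for some bead $E$. A \emph{centipede} is a sequence of at most $\ell$ segments in which consecutive segments intersect and all other pairs are more than $\mu$ apart. It is \emph{long} if it has $\ell$ segments. We identify strings and centipedes with their unions.

The members of $\F$ that are $0.95D$-close to a given segment can be hit by $\beta$ $R$-balls. So \ref{A1} implies the first of the following statements. The second follows from Lemma~\ref{lem:web} and \ref{A2}, applied to the union of the beads of the segments involved.
\begin{enumerate}[label=(A\arabic*),leftmargin=3em,start=3]
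\item\label{A3} If $F\in\F$ and $A$ is covered by $2w$ segments, then some member of $\F$ is $0.9D$-close to $F$ and more than $0.95D$ from $A$.
\item\label{A4} A $(\lambda,\mu,\varphi)$-web with $N\ge1$ nodes, in which each member of $\cS$ is covered by $\ell'$ segments, has fewer than $\varphi_0N$ tips.
\end{enumerate}

We find long centipedes with a version of Gy\'arf\'as's path argument \cite{Gya}.

\begin{claim}\label{cl:long}
Let $Y$ be covered by $w$ segments. Suppose that a string avoiding $B(Y,e)$ goes from a set $A$ to some $F_1\in\F$ with $d(F_1,Y)>0.9D$. Then some long centipede meets $A$ and is more than $\mu$ from $Y$.
\end{claim}

\begin{proof}
Let $s_j:=(\ell-j)\mu$, let $W_1$ be the given string, and let $L_1$ be its first bead. Suppose that for some $j<\ell$ we have segments $L_1,\dots,L_j$ and a string $W_j$ from $L_j$ to some $F_j\in\F$ such that
\begin{itemize}
\item $W_j$ avoids $B(Y,e)$ and all $B(L_i,s_i)$ with $i<j$, and
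\item $F_j$ is more than $0.9D$ from $Y\cup L_1\cup\dots\cup L_{j-1}$.
\end{itemize}
By \ref{A3} there is a jump $J$ from $F_j$ to some $F_{j+1}\in\F$ that is more than $0.9D$ from $Y\cup L_1\cup\dots\cup L_j$. The set $F_j\cup J\cup F_{j+1}$ is more than $0.4D>e$ from $Y\cup L_1\cup\dots\cup L_{j-1}$. By \ref{S}, we can extend $W_j$ through this set so that its last bead lies in $F_{j+1}$.

Let $E$ be the last bead of the extended string that is $s_j$-close to $L_j$. It exists and is not the final bead. Let $L_{j+1}$ consist of $E$ and a shortest path from $E$ to $L_j$, and let $W_{j+1}$ be the part of the string after $E$. Both conditions hold for $j+1$. Moreover, $d(L_{j+1},L_i)>s_i-s_j\ge\mu$ for $i<j$, and $d(L_{j+1},Y)>e-s_j\ge\mu$. So $L_1,\dots,L_\ell$ is the desired centipede.
\end{proof}

\subsection{Orchards}

Let $g=hp+a\le p^2$, where $h\ge0$ and $0\le a<p$. An \emph{orchard of stage $g$} consists of
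\begin{itemize}
\item a centipede;
\item $a$ \emph{rows}, which are connected sets, pairwise more than $2r$ apart, each covered by $\ell'$ segments;
\item $h$ \emph{hubs}, which are $b_0$-balls whose centres are pairwise at distance at least $\lambda$;
\item at least $b_g$ \emph{columns}, which are finite connected sets, pairwise more than $b_g$ apart, each meeting every row and every hub.
\end{itemize}
We make two further requirements. Each column contains a heavy set, its \emph{mark}, and the marks lie in distinct segments of the centipede. Also, the centipede, the rows and the columns lie in $B(X,2e)$ for some set $X\subseteq B(U,0.75D)$ with $\tau(X)\le(g+1)\Lambda$, the \emph{ground} of the orchard. The \emph{body} of an orchard is the union of its centipede and its rows.

No orchard has $p$ hubs. Indeed, hubs are pairwise more than $2r$ apart, so Lemma~\ref{lem:fan} would apply to $t+1$ columns and shortest paths from them to the centres of the hubs. This contradicts \ref{A2}.

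For a finite set $Z$, an \emph{$(h,Z)$-packing} is a family of orchards, each with exactly $h$ hubs, all centred in $Z$, whose bodies are at distance at least $\sigma$ from each other and at least $\lambda$ from $Z$. It has at most $|U|$ members. Let $\nu$ be the largest number of long centipedes that are pairwise at distance at least $\sigma$. Then $1\le\nu\le|U|$, by Claim~\ref{cl:long} with $Y=\emptyset$. A packing is \emph{large} if its size is at least $\max\{4\nu,|Z|\}$.

There is a large $(0,\emptyset)$-packing. To find it, cut each of the $\nu$ long centipedes into four centipedes of $2b_0-1$ segments, leaving out a segment between consecutive ones. As columns take heavy subsets of alternate segments, and as ground take the union of the beads of the segments.

It therefore suffices to turn a large $(h,Z)$-packing with $h<p$ into a large $(h+1,Z')$-packing for some $Z'$. The next claim says that if a set $Y$ stops a long centipede from leaving an orchard, then the orchard is well linked to $Y$.

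\begin{claim}\label{cl:link}
Consider an orchard of stage $g<p^2$ with centipede $T$, and a set $Y$ such that $T\cup Y$ is covered by $w$ segments. Suppose that every long centipede that meets $T$ is $\mu$-close to $Y$. Then there is a set $\Omega\subseteq B(U,D/2)$ such that
\begin{enumerate}[label=\rm(\roman*)]
\item every member of $\F$ that is $0.9D$-close to $\Omega$ is $0.95D$-close to $T\cup Y$, and
\item $B(\Omega,e+1)$ contains $n_g''$-spread finite connected sets, each of which contains a mark and meets $Y$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $V:=B(U,D/2)\setminus B(Y,e)$. Let $\Omega_0$ be the union of the marks and of all strings in $V$ whose first bead meets a mark. An \emph{exit} is a path in $V$ that starts in $\Omega_0$ and has cost at most $m+D+1$. Let $\Omega$ be the union of $\Omega_0$ and all exits.

(i): Suppose that $F\in\F$ is a counterexample, and let $P$ be a shortest path from $F$ to $\Omega$. Then $P$ lies in $B(U,0.7D)$ and avoids $T\cup B(Y,e)$. So it ends on an exit, possibly one with a single vertex. This exit, $P$, and a heavy subset of $F$ of cost $m$ containing the start of $P$ together form a bead. The bead meets $\Omega_0$ and avoids $B(Y,e)$. Hence a string avoiding $B(Y,e)$ goes from $T$ to $F$, and Claim~\ref{cl:long} contradicts our assumption.

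(ii): Write $n:=n_g''$. By (i) we have $\tau(\Omega)\le\Lambda$, so $B(\Omega,3e)$ is narrow. Suppose that (ii) fails. By Lemma~\ref{lem:helly}, there is a set $S_0$ of at most $4tn<b_g\le m$ vertices such that $S:=B(S_0,2(r+n))$ meets every finite connected subset of $B(\Omega,e+1)$ that contains a mark and meets $Y$. Each of these balls meets at most one mark, so some mark $M$ avoids $S$. Let $K$ be the component of $G[\Omega\setminus S]$ containing $M$. Call a heavy set \emph{reached} if it lies in $K\cap\Omega_0$. We show:
\begin{equation}\label{eq:reach}
\text{if $A$ is reached, $A'$ is heavy, $d(A,A')\le D$ and $d(A',S_0)>R$, then $A'$ is reached.}
\end{equation}

Let $J$ be a shortest path from $A$ to $A'$. Then $d(J\cup A',S_0)>D$, so $B(J\cup A',e)$ avoids $S$. Consider a path $P$ that follows $J$ from its start and then possibly continues in $A'$. If $P$ avoids $B(Y,e)$, then it lies in $\Omega$, and hence in $K$. Indeed, if $P\cap A'$ is heavy then $P\subseteq\Omega_0$ by \ref{S}, and otherwise $P$ is an exit.

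Suppose that $J\cup A'$ meets $B(Y,e)$. Take such a path $P$ that meets $B(Y,e)$ exactly in its last vertex. Add a shortest path from this vertex to $Y$, a path in $K$ from the start of $P$ to $M$, and $M$ itself. The result is a connected subset of $B(\Omega,e+1)\setminus S$ that contains $M$ and meets $Y$, which is impossible. So $J\cup A'$ avoids $B(Y,e)$. By \ref{S} it lies in $\Omega_0$, and hence in $K$. This proves \eqref{eq:reach}.

The mark $M$ is reached. Since $|S_0|<m$, the definition of rank and \eqref{eq:reach} take us from any reached set of positive rank to a reached set of smaller rank. So some $F\in\F$ lies in $\Omega$. Now \ref{A3}, applied to $F$ and $T\cup Y$, contradicts (i).
\end{proof}

\subsection{Gaining a hub}

Let $h<p$, and suppose that there is a large $(h,Z)$-packing. Fix an $(h,Z)$-packing of maximum size $N$, and write $b:=b_{(h+1)p}$. Call one of its orchards \emph{ripe} if there is an orchard of stage $(h+1)p$ with the same centipede, the same hubs and one more, and at least $32\varphi b$ columns.

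\begin{claim}\label{cl:ripe}
At least $N/2$ orchards of the packing are ripe.
\end{claim}

\begin{proof}
We grow the body of each orchard into a \emph{spider}. A spider has at most $p$ connected \emph{parts}. These are its rows and its \emph{main part}, which consists of the centipede and at most $\varphi$ \emph{legs}, each contained in a centipede. Thus every part is covered by $\ell'$ segments. We keep the spiders at distance at least $\sigma$ from each other and at least $\lambda$ from $Z$.

Each leg is a long centipede or ends in a \emph{tip}. A tip has a \emph{target} that is $\lambda$-close to it, namely another spider or a vertex of $Z$. The tips of one spider are pairwise more than $\mu$ apart and have distinct targets. Initially there are no legs.

\medskip\noindent\textbf{Adding a leg:}
Let $O$ be an orchard that is not ripe and whose spider has fewer than $\varphi$ tips and no long centipede as a leg. Let $T$ be its centipede and $g=hp+a$ its stage. Let $Y$ be the union of its tips and of the spiders that are their targets. The spider of $O$ and $Y$ are together covered by $w$ segments.

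We show below that some long centipede $L$ meets $T$ and is more than $\mu$ from $Y$. If all of $L$ can be added to the spider without violating the distance conditions, we add it as a leg. Otherwise, follow a path in $L$ from $T$ to a vertex that violates them, and stop just before the first such vertex. This gives a leg whose last vertex is $\lambda$-close to $Z$ or to another spider, and we make this vertex a tip. It is more than $\mu\ge2\lambda$ from $Y$, so it is far from the old tips and its target is new.

\medskip\noindent\textbf{A new row:}
Suppose that $L$ does not exist, and apply Claim~\ref{cl:link}. Obtain $X$ from the ground of $O$ by adding $\Omega$ and the beads of the $w$ segments. By Claim~\ref{cl:link}(i) we have $\tau(X)\le(g+2)\Lambda$. So $B(X,3e)$ is narrow. All sets built below lie in $B(X,2e)$ and $b_0\le e$, so the narrowness assumptions of the lemmas that we apply are satisfied.

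The sets from Claim~\ref{cl:link}(ii) are disjoint, so they contain distinct marks, and at most $\varphi$ of them contain a tip. Hence $\kappa(n_g')$ of them meet the same part $A^*$ of the spider of some other orchard $O'$. Unite each of these with a column whose mark it contains. By Lemma~\ref{lem:merge} we obtain $n_g'$-spread columns that meet $A^*$ as well as all rows and hubs of $O$. We treat $A^*$ as an additional row; it is at distance at least $\sigma$ from the others. By Lemma~\ref{lem:fan} there cannot be $p$ rows now, so $a+1<p$.

\medskip\noindent\textbf{Cutting the orchard:}
Consider all orchards of stage $g+1$ that have ground $X$, have the same hubs as $O$, and whose body lies in the union of $A^*$ and the body of $O$. For each of them, the union of its body and its columns is connected. Let $\X$ be the family of these unions. If three members of $\X$ were pairwise more than $\sigma$ apart, we could replace $O$ and $O'$ by three orchards, contradicting the maximality of $N$. So by Lemma~\ref{lem:helly}, some union $S$ of $12t$ balls of radius $2(r+\sigma)$ meets every member of $\X$.

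Each of these balls meets at most two segments of $T$. Hence some run of consecutive segments of $T$ avoids $S$ and contains the marks of $\pi^p(n_g)$ of our columns. Keep these columns, and apply Lemma~\ref{lem:prune} with this set $S$ to each of the $a+1$ rows in turn. We retain at least $n_g$ columns throughout, pairwise more than $n_g$ apart.

Suppose that some application returns a ball. Its radius is at most $b_0$. Its centre lies in a spider, and so is at distance at least $\lambda$ from $Z$. Since $n_g\ge32\varphi b$, this shows that $O$ is ripe, a contradiction. So every row is replaced by a connected subset that avoids $S$. After discarding the at most $12t$ columns that meet $S$, we have a member of $\X$ that avoids $S$. This contradiction shows that $L$ exists.

\medskip\noindent\textbf{Counting:}
We add legs until every orchard is ripe, has a long centipede as a leg, or has $\varphi$ tips. At most $\nu\le N/4$ orchards are of the second kind. Suppose that at least $N/4$ are of the third kind. Choose one part of each spider independently and uniformly at random. Keep a tip if the main part of its own spider is chosen and, in case its target is a spider, the chosen part of that spider is $\lambda$-close to it. For some choice we keep at least $\varphi N/(4p^2)=2\varphi_0N$ tips. The chosen parts and $Z$ then form a web with at most $2N$ nodes, contradicting \ref{A4}.
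\end{proof}

Obtain $Z'$ from $Z$ by adding the centre of one new hub for each ripe orchard. Then $|Z'|\le2N$. Call a segment \emph{bad} if it is $\lambda$-close to $Z'$. A centipede with $2\varphi$ bad segments has $\varphi$ vertices that are $\lambda$-close to $Z'$ and pairwise more than $\mu\ge2\lambda$ apart. If $N/4$ centipedes of the packing were like this, then with $Z'$ they would form a web with at most $3N$ nodes and at least $3\varphi_0N$ tips. This contradicts \ref{A4}.

So by Claim~\ref{cl:ripe}, at least $N/4$ ripe orchards have fewer than $2\varphi$ bad segments. For each of them, consider the $32\varphi b$ columns that show it to be ripe. Some run of consecutive segments contains no bad segment and at least $8b+7$ of their marks. Cut this run into eight centipedes with $b$ marks each, leaving out a segment between consecutive ones. With their columns and the $h+1$ hubs, these are orchards of stage $(h+1)p$.

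We obtain an $(h+1,Z')$-packing of size at least $2N$, which is large. After $p$ such steps we have an orchard with $p$ hubs. This contradiction proves Lemma~\ref{lem:key}. \qed

\section{Proof of the general theorem (Harvest)}\label{sec:harvest}

To make the radius linear in $q$ we pass to a power of $G$, as in \cite{DHIM,ABBD}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $G^q$ be the graph on $V(G)$ in which distinct $q$-close vertices are adjacent. We first work in $G^q$. Take $D,R,\gamma$ from Lemma~\ref{lem:key} for $t$ and $r=2$. A $2R$-ball of $G^q$ is a $2Rq$-ball of $G$. So by Lemma~\ref{lem:compact}, either the second outcome holds with the constant $\max\{\gamma,2R\}$, or we can replace each $\F_i$ by a finite subfamily that cannot be hit by $\gamma k\log(2k)$ $R$-balls.

We find finite sets $F_1,\dots,F_k$, pairwise more than $4$ apart in $G^q$, such that each $F_i$ is in $\F_i$ or is $(t,2)$-wide in $G^q$. We may assume that there are no $k$ such wide sets. Apply Lemma~\ref{lem:key} to the union of those families $\F_i$ for which $F_i$ is still undefined. The resulting set $F$ can serve as $F_i$ for one of them. Delete from all families the members that are $0.85D$-close to $F$, and repeat. The members deleted in one step can be hit by $\gamma\log(2k)$ $R$-balls, so no family becomes empty during the $k$ steps. Every later set is more than $0.85D-0.8D>4$ from $F$, as required.

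Now return to $G$. If $F_i$ is wide, then add to it, and to each member of its bramble, a path of $G$ of length at most $q$ for each edge of $G^q$ that the set spans. If a $q$-ball of $G$ meets an enlarged member, then the $2$-ball of $G^q$ with the same centre meets the original member. So the enlarged $F_i$ is $(t,q)$-wide in $G$. The sets were more than $4q$ apart in $G$, and they are still more than $3q$ apart.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
By \cite{RS}, there is a $t$ such that every finite graph of tree-width at least $t$ has an $H$ minor. A finite $(t,q)$-wide set contains a bramble that no $t$ vertices hit, so it induces a graph of tree-width at least $t$ \cite{ST}. Let $H$ have $c$ components. Apply Theorem~\ref{thm:general} to $kc$ families, taking the family of finite minor models of each component $k$ times. The first outcome gives $k$ models of $H$ that are pairwise at distance at least $q$. In the second, the balls hit all models of one component, and hence all models of $H$.
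\end{proof}

\begin{corollary}\label{cor:unavoidable}
If every component of $H$ is unavoidable, then the first assertion of Theorem~\ref{thm:fat} holds for $H$.
\end{corollary}

\begin{proof}
Choose $t$ that witnesses this for all components. Argue as in the previous proof, using the families of finite $q$-fat models and $3tq$ in place of $q$. In the first outcome, replace each wide set $F_i$ by a $q$-fat model of the required component in $B(F_i,tq)$. The sets remain at distance at least $q$, so they form a $q$-fat model of $k\cdot H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
The same argument, applied to $k$ copies of the given family, shows that (i) implies (ii) with $f\in\Oh(k\log k)$.

Assume (ii) and let $t:=\max\{f(3),\gamma\}$. Suppose that $A$ is $(t,tq)$-wide in $G$, with bramble $\mathcal B$, and that $B(A,tq)$ contains no $q$-fat model of $H$. Obtain $G'$ by identifying all vertices outside $B(A,tq)$, if there are any, to one vertex $v$. This does not increase distances, so every $q$-fat model of $H$ in $G'$ contains $v$. The family consisting of $\mathcal B$ and all finite such models therefore has no three disjoint members. By (ii), $t$ balls of radius $tq$ hit $\mathcal B$ in $G'$. Paths of length at most $tq$ from $A$ avoid $v$, so the same is true in $G$, a contradiction.
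\end{proof}

\section{Treebeard}\label{sec:trees}

For Theorem~\ref{thm:fat}, it remains to show that apex-forests and $K_4$ are unavoidable, and to prove the linear bound for forests. One lemma serves all three purposes. For a tree $T$, let $T^+$ be obtained by adding a vertex adjacent to all vertices of $T$.

\begin{lemma}\label{lem:tree}
For every finite tree $T$ there is a $\gamma\in\N$ such that for every $q\in\N$ there is a $D\le\gamma q$ with the following property. Let $\F$ be a nonempty family of finite connected sets with union $U$. Call a set \emph{cheap} if the members of $\F$ that are $D$-close to it can be hit by $\gamma$ balls of radius $\gamma q$. Suppose that no member of $\F$ is cheap.
\begin{enumerate}[label=\rm(\roman*)]
\item Then $B(U,D-q)$ contains a cheap $q$-fat model of $T$.
\item If $\F$ is a bramble, then this model extends within $B(U,\gamma q)$ to a $q$-fat model of $T^+$. Moreover, for all vertices $z,z'$, any two branch sets of $T$ are joined by a path in $B(U,\gamma q)\setminus B(\{z,z'\},q)$.
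\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Definition of parameters:}
Let $V(T)=[n]$, where each vertex $i>1$ has exactly one smaller neighbour, its \emph{parent}. Set
\begin{gather*}
s_i:=3q(n+1-i),\qquad s:=s_1+1,\qquad R:=3s,\qquad K_i:=2^{n-i}(2n+1),\\
D_0:=2^n(n+2)s,\qquad D_i:=D_0-is,\qquad D:=D_n,\qquad W_i:=B\big(U,(1-2^{-i})D_0\big).
\end{gather*}
Choose $\gamma$, depending only on $n$, with $\gamma\ge2K_1+2n$ and $\gamma q\ge R+D_0$.

\medskip\noindent\textbf{Cuts:}
We construct branch sets $A_1,\dots,A_n$. Suppose that $A_1,\dots,A_{i-1}$ are defined. Let $V_i$ be the set of vertices of $W_{i+1}$ that are more than $s_j$ from $A_j$ for all $j<i$. Let $\F_i$ be the family of members of $\F$ that are more than $D_j$ from $A_j$ for all $j<i$. A set $X$ is an \emph{$i$-cut} for a set $A$ if no connected subset of $V_i\setminus B(X,R)$ both meets $B(A,s_i+1)$ and contains a member of $\F_i$.

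We will choose $A_i\subseteq W_i\cap V_i$ to be finite and connected, with a smallest $i$-cut $X_i$ of size exactly $K_i$. Two facts make this possible.

\smallskip
(a) \emph{If $X$ is an $i$-cut for $A\subseteq W_i\cap V_i$, then every $F\in\F$ that is $D_i$-close to $A$ is $(R+D_0)$-close to $X\cup X_1\cup\dots\cup X_{i-1}$.}

If $F\notin\F_i$, this follows by induction on $i$. Otherwise, consider the union of $F$ and a shortest path from $F$ to $A$. It lies in $W_{i+1}$, and it is more than $D_j-D_i\ge s$ from $A_j$ for $j<i$. So it lies in $V_i$, and must meet $B(X,R)$. This proves (a).

\smallskip
(b) \emph{Let $A_1,\dots,A_i$ be defined, let $j\le i$, and let $X^*$ be a set of at most $2n$ vertices. Then some finite connected set $C\subseteq(W_{j+1}\cap V_{i+1})\setminus B(X^*,R)$ contains a member of $\F$ and a vertex $a$ with $d(a,A_j)=s_j+1$.}

The set $X:=X^*\cup X_{j+1}\cup\dots\cup X_i$ has fewer than $K_j$ vertices. So some connected set $C_0\subseteq V_j\setminus B(X,R)$ meets $B(A_j,s_j+1)$ and contains some $F\in\F_j$. As $F$ is not cheap, some $F'\in\F$ is $D$-close to $F$ and more than $R+D_0$ from $X^*\cup X_1\cup\dots\cup X_i$. By (a), $F'\in\F_{i+1}$. A shortest path $J$ from $F$ to $F'$ lies in $W_1$ and is more than $D_l-D\ge s$ from $A_l$ for $l<j$. So $C_0\cup J\cup F'\subseteq V_j\setminus B(X,R)$.

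Let $C$ consist of $F'$ and a minimal path in this set from $B(A_j,s_j+1)$ to $F'$, and let $a$ be the first vertex of the path. Then $C\subseteq W_{j+1}\cap V_{j+1}$. For $l=j+1,\dots,i$ in turn, $C$ lies in $V_l\setminus B(X_l,R)$ and contains $F'\in\F_l$. So it avoids $B(A_l,s_l+1)$ and lies in $V_{l+1}$. This proves (b).

\medskip\noindent\textbf{Choice of the branch sets:}
To define $A_1$, let $C$ be any member of $\F$ and let $a_1\in C$. To define $A_i$ for $i>1$, obtain $C$ and $a_i$ from (b), with $j$ the parent of $i$ and $X^*=\{a_1,\dots,a_{i-1}\}$. In both cases $C\subseteq W_i\cap V_i$ contains a member of $\F$. That member is not cheap, so by (a) every $i$-cut for $C$ has at least $K_i$ vertices. Adding a vertex $v$ to a set increases the size of a smallest $i$-cut by at most $1$, since we can add $v$ to the cut. So we obtain $A_i$ by growing a connected subset of $C$ from $a_i$.

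The branch path from $i$ to its parent $j$ is a shortest path from $a_i$ to $A_j$. The resulting model lies in $B(W_n,s)\subseteq B(U,D-q)$. By (a), the $(R+D_0)$-balls around $\bigcup_iX_i$ and the $a_i$ show that it is cheap.

If $\F$ is a bramble, apply (b) once more for each $j\in[n]$, with $i=n$ and with $X^*$ the set of all vertices $a$ chosen so far. The sets $C$ that we obtain pairwise intersect. Their union is the branch set $A_{n+1}$ of the apex, and a shortest path from each new vertex $a$ to the corresponding $A_j$ is a branch path. In the same way, two applications of (b) with $X^*=\{z,z'\}$ give the last statement of (ii).

\medskip\noindent\textbf{Fatness:}
The branch sets are pairwise more than $3q$ apart. The branch paths have length at most $s$ and start more than $3s$ apart. Finally, let $P$ be a branch path from $a\in A_i$ to $A_j$, and let $l\notin\{i,j\}$. If $l<j$, then $d(P,A_l)>s_l-s_j-1\ge q$. If $l>j$, then $d(A_l,A_j)\ge s_j+1$, which is the length of $P$. So a vertex of $P$ at distance less than $q$ from $A_l$ would be at distance less than $q$ from $a$, contradicting $d(A_i,A_l)>3q$.
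\end{proof}

For $K_4$ we also need a special case of the Tripod Lemma of Distel, Giocanti, Hodor, Legrand-Duchesne and Micek.\footnote{They work with finite graphs, but their proof is an induction on $|Q|$ and only needs $Q$ to be finite.}

\begin{lemma}[\cite{DGHLM}]\label{lem:tripod}
Let $\ell\in\N$ and let $Q$ be a finite connected set. Let $v_1,v_2,v_3$ be vertices at distance $2\ell$ from $Q$ and at least $4\ell$ from each other. Then there are a vertex $z\in B(Q,2\ell)$ and connected sets $P_1,P_2,P_3$, pairwise at distance at least $\ell$, such that each $P_i$ contains $v_i$, meets $B(z,2\ell)$ and lies in $B(Q\cup\{v_i\},\ell)$.
\end{lemma}

\begin{lemma}\label{lem:unavoidable}
Every apex-forest is unavoidable, and so is $K_4$.
\end{lemma}

\begin{proof}
The bramble of a $(\gamma,\gamma q)$-wide set has no cheap member. Every apex-forest is a subgraph of $T^+$ for some tree $T$, so it is unavoidable by Lemma~\ref{lem:tree}(ii).

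For $K_4$, let $\ell:=10q$, and apply Lemma~\ref{lem:tree}(ii) to $T=K_{1,3}$ with $10\ell$ in place of $q$. We obtain a $10\ell$-fat model of $K_{2,3}$, with branch sets $Q,Q'$ on one side and the branch sets $A_1,A_2,A_3$ of the leaves of $T$ on the other. Follow the branch path from $A_i$ to $Q$ until its first vertex $v_i$ at distance $2\ell$ from $Q$, and apply Lemma~\ref{lem:tripod} to obtain $z$ and the sets $P_i$. Do the same for $Q'$ to obtain $z'$ and the sets $P_i'$.

For each $i$, take the union of $A_i$, its two truncated branch paths, $P_i$ and $P_i'$. These three connected sets are pairwise at distance at least $\ell$. The balls $B(z,2\ell)$ and $B(z',2\ell)$ are at distance at least $2\ell$ from each other and from every $A_i$, and neither meets the branch paths or tripod that lead to the other. Delete both balls from the $i$th set, and let $C_i$ be the component containing $A_i$. It has a neighbour in each ball.

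By Lemma~\ref{lem:tree}(ii), some path from $A_1$ to $A_2$ avoids $B(\{z,z'\},3\ell)$. Take a minimal subpath that meets two of the disjoint sets $B(C_i,4q)$, say those with $i=1,2$ after renumbering. It avoids the third. Extending it by shortest paths gives a path $E$ from $C_1$ to $C_2$ that is more than $4q$ from $C_3$ and more than $26q$ from $z$ and $z'$.

Take the branch sets $C_1$, $C_2$, $B(z,19q)$ and $B(z',19q)$. Join each of $C_1,C_2,C_3$ to each of these two balls by a path of length $q+1$. The branch paths are $E$, the four short paths from $C_1$ and $C_2$, and a path between the balls through $C_3$ and its two short paths. By the distance bounds above, this is a $q$-fat model of $K_4$. All its vertices are at distance $\Oh(q)$ from the wide set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fat}]
The first assertion follows from Corollary~\ref{cor:unavoidable} and Lemma~\ref{lem:unavoidable}.

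Let $H$ be a forest with $c$ components. Take $\gamma$ and $D$ from Lemma~\ref{lem:tree} for a tree $T$ containing $H$. We choose $q$-fat models of the $kc$ components of $k\cdot H$ one at a time. Let $\F$ consist of the finite $q$-fat models of the components still needed that are more than $D$ from all models chosen so far. If $\F$ is nonempty, then it has a cheap member, or Lemma~\ref{lem:tree}(i) gives a cheap model of $T$. In both cases $B(\bigcup\F,D-q)$ contains a cheap $q$-fat model of a needed component, and we choose it. It is more than $q$ from the earlier models.

Since $G$ has no $q$-fat model of $k\cdot H$, the family $\F$ becomes empty after fewer than $kc$ steps. Then $\gamma kc$ balls of radius $\gamma q$ hit all $q$-fat models of some component of $H$, and hence all $q$-fat models of $H$.
\end{proof}

\section{Discussion}\label{sec:discuss}

We end with what remains open.

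\paragraph{Unavoidable graphs.}
By Corollary~\ref{cor:unavoidable} and the counterexample in \cite{AD}, some connected planar graph is not unavoidable. We do not know where the boundary lies.

\begin{question}
Is every wheel unavoidable? Is every graph of tree-width at most $2$?
\end{question}

\paragraph{The coarse \EP\ property.}
Theorem~\ref{thm:iff} concerns all families that include the fat models of $H$. It does not characterise the graphs for which the family of fat models alone has the \EP\ property, so the question from \cite{ABBD} is not completely answered.

\begin{question}
Is every connected graph with the coarse \EP\ property unavoidable?
\end{question}

\paragraph{Induced minors.}
The analogue of Theorem~\ref{thm:planar} for induced minors is conjectured in \cite{ABBD}. A $2$-fat model gives an induced minor model, so the proof of Corollary~\ref{cor:unavoidable} confirms this conjecture for the graphs in Theorem~\ref{thm:fat}. By Theorem~\ref{thm:general}, the full conjecture would follow from a positive answer to our last question.

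\begin{question}
For every planar graph $H$, is there a $t$ such that $B(A,t)$ contains an induced minor model of $H$ whenever $A$ is $(t,t)$-wide?
\end{question}

\end{document}
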